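# Densities of probabilistic programs beyond almost sure termination: sharp criteria and sharp exceptional sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mak, Ong, Paquet and Wagner proved that almost surely terminating probabilistic programs have almost everywhere differentiable densities. We replace termination by a strictly weaker local condition. For an arbitrary arithmetic program with density $w$ and running cost $T$, the density is differentiable at almost every point near which $2^Tw$ is bounded. The factor $2^T$ is optimal up to a constant, and analogues hold for general primitives. For terminating arithmetic programs, a moment bound $\mathbb E\,2^{aT}<\infty$ forces the singular set to have codimension at least $a/(1+a)$, which is again optimal. Finally, almost everywhere differentiability is $\Pi^0_3$-complete, so it cannot be reduced to almost sure termination.

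## 1. Setting and previous results

We use the language SPCF of [1]. It is call-by-value PCF with real numerals, recursion, tests $L\le0$, and a family $\mathcal F$ of partial Borel primitives. The command `sample` draws uniformly from $(0,1)$. The command `score`$(r)$ multiplies the weight of the run, initially 1, by $r$. A run *fails* if it scores a negative number or calls a primitive outside its domain.

A *program* is a term with $m\ge0$ free real variables. Fix a trace length $n$, and put $d=m+n$ and $X=\mathbb R^m\times(0,1)^n$. For $z=(r,s)\in X$, run the program with parameters $r$ and successive samples $s_1,\dots,s_n$. There are four possible outcomes:

1. It halts having used all $n$ samples. Call the set of such points $H$.
2. It halts having used fewer.
3. It requests an $(n+1)$st sample.
4. It fails or runs forever. Call the set of such points $D$.

On $H$, the *density* $w$ and the *value function* $\mathrm{val}$ are the final weight and value. Elsewhere $w=0$ and $\mathrm{val}=\bot$. The value function is differentiable at $z$ if, near $z$, it is either constantly $\bot$ or a term of fixed shape whose numerals are differentiable at $z$.

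"Almost everywhere" (a.e.) refers to Lebesgue measure on $X$, for every $n$. The case $d=0$ is trivial.

**Previous results.** Yang [2] asked which programs have a.e. differentiable densities.

- Zhou et al. [3] treated recursion-free first-order programs with analytic primitives.
- Mak et al. [1] proved that $w$ and $\mathrm{val}$ are a.e. differentiable for almost surely terminating programs with *admissible* primitives. They proved differentiability a.e. on $H$ without assuming termination. They also noted that their main theorem only needs $D$ to be null.
- Huot, Lew, Mansinghka and Staton [4, Theorem IV.1] proved the density theorem denotationally, for the piecewise analytic (PAP) primitives of [5]. Their version also covers some programs that do not almost surely halt.
- Mazza and Pagani [6] showed, for deterministic polynomial programs, that the unstable points *inside the halting set* lie on countably many hypersurfaces.

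To my knowledge, no earlier theorem gives differentiability on a divergence set of positive measure. Nor does any bound the whole singular set beyond showing that it is null.

## 2. Results

### Cost

Mark the parameters and the sampled numerals. Mark the result of a primitive call if one of its arguments is marked. For a finite run, let

- $b$ be the number of tests executed on a marked numeral;
- $k$ be the number of primitive calls with a marked argument, excluding the affine operations $v\pm c$, $c\pm v$, $-v$, $cv$, $vc$, $v/c$ with $c$ unmarked.

The *cost* of the run is $T=b+k$. It is at most the number of reduction steps, so all the positive results below remain true with that number in place of $T$.

### Primitives

A *term function* is a partial function built from coordinates and real constants by applying primitives, with its natural domain.

Call $\mathcal F$ **regular** if the following holds for every term function $g$ and almost every $z\in\operatorname{dom}g$: near $z$, the function $g$ is defined and has constant sign ($-$, $0$ or $+$), and $g$ is differentiable at $z$. Call $\mathcal F$ **strongly regular** if in addition every $\operatorname{dom}g$ has null boundary. The extra condition is automatic for total primitives.

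Section 9 shows that admissible families and o-minimal families are strongly regular. It also shows that the PAP functions form a regular family, even after adding functions such as the Cantor function.

We obtain explicit rates for three classes, all strongly regular.

- **Arithmetic:** $\mathcal F=\{+,-,\times,/\}$.
- **Semialgebraic:** $\mathcal F$ is a finite set of semialgebraic functions.
- **Pfaffian:** $\mathcal F$ is finite. For each member, the graph and the complement of the domain are coordinate projections of common zero sets of finitely many Pfaffian functions, defined on a whole Euclidean space (see Section 4).

The last class allows semialgebraic functions together with $\exp$, $\log$, $\arctan$, and the normal density, distribution function and quantile function.

### Statements

For $\psi:\mathbb N\to(0,\infty)$, interpret $w/\psi(T)$ as $0$ outside $H$.

**Theorem 1 (no termination hypothesis).** Let $\mathcal F$ be regular, and consider any program over $\mathcal F$.

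**(a)** At almost every $z\notin D$, both $w$ and $\mathrm{val}$ are differentiable, and $w/\psi(T)$ is bounded near $z$ for every $\psi$. If the program terminates almost surely, then $D$ is null.

**(b)** Suppose $\mathcal F$ and $\psi$ are as in the table below. Then **$w$ is differentiable at almost every point near which $w/\psi(T)$ is bounded.** Moreover, for each $\gamma>0$, we have $w(y)=o(|y-z|^\gamma)$ at almost every $z\notin H$ near which $w/\psi(T)^\gamma$ is bounded.

| Primitives | $\psi(t)$ |
|---|---|
| arithmetic | $2^{-t}$ |
| semialgebraic | $2^{-Ct}$, with $C=C(\mathcal F)$ |
| Pfaffian | $2^{-Ct^2}$, with $C=C(\mathcal F)$ |
| countable and strongly regular, with the numerals in the program text drawn from a fixed countable set | some function depending only on these two sets |

Part (a) follows the argument of [1] under a weaker assumption on primitives. It recovers their theorem, and shows that almost sure termination implies the hypothesis of (b) almost everywhere. Part (b) is the new assertion.

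**Theorem 2 (the threshold is exact).** For $\psi:\mathbb N\to(0,\infty)$, the following are equivalent.

1. Every arithmetic program satisfying $w\le\psi(T)$ on $H$ has an a.e. differentiable density.
2. $\sup_t2^t\psi(t)<\infty$.

Next, run a closed, almost surely terminating program on independent uniform samples. Let $N$ be the number of samples used and $T$ the cost. Let $\rho$ be the supremum of the radii of balls in $\mathbb R^N$, centred at the trace, that consist of halting traces with the same control path. We set $\rho=0$ if there is no such ball, and $\rho=\infty$ if $N=0$.

Let $S_n\subseteq(0,1)^n$ be the set of points with no neighbourhood on which $w$ and $\mathrm{val}$ are both analytic.

**Theorem 3 (size of the exceptional set).**

**(a)** For arithmetic programs and all $A,\varepsilon>0$,
$$\mathbb P(\rho\le\varepsilon)\le\mathbb P(N^32^T>A)+3000A\varepsilon .$$
For all $t\ge1$, the bound is $\mathbb P(N+T>t)+2^{Ct}\varepsilon$ in the semialgebraic case, and $\mathbb P(N+T>t)+2^{Ct^2}\varepsilon$ in the Pfaffian case, with $C=C(\mathcal F)$.

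**(b)** Suppose an arithmetic program satisfies $\mathbb E\,2^{aT}<\infty$ with $a>0$, and put $\theta=a/(1+a)$. Then, for each $n\ge1$,
$$\operatorname{vol}\{z\in(0,1)^n:\operatorname{dist}(z,S_n)\le\varepsilon\}=o(\varepsilon^\theta).$$
Hence $S_n$ has upper box dimension at most $n-\theta$, and its $(n-\theta)$-dimensional Hausdorff measure is zero.

**(c)** For all $a>0$ and $n\ge1$, some program as in (b) has a density whose discontinuities in $(0,1)^n$ have Hausdorff dimension $n-\theta$. If one only requires all polynomial moments of the running time to be finite, dimension $n$ occurs.

**Theorem 4 (the exact class and its complexity).**

**(a)** Let $\mathcal F$ be regular. Up to null sets, $\mathrm{val}$ is non-differentiable exactly on $X\cap\partial H$, and $w$ is non-differentiable exactly on
$$E=\Big\{z\in X\setminus H:\ \limsup_{y\to z}\frac{w(y)}{|y-z|}=\infty\Big\}.$$

**(b)** For closed arithmetic programs with rational numerals, a.e. differentiability of $w$ is $\Pi^0_3$-complete. Almost sure termination of these programs is $\Pi^0_2$. Thus there is no computable many-one reduction from the first property to the second.

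## 3. Cells

We refine the symbolic execution of [1]. For $z\in X\setminus D$, let $\pi(z)$ be the binary word of outcomes of the marked tests in its run. A *cell* is a nonempty fibre of $\pi$. The cells form a countable partition of $X\setminus D$. Boundaries of cells are taken in $\mathbb R^d$.

**Lemma 5.**

1. The outcome of the run and the numbers $b,k$ are constant on each cell $U$, and
$$\sum_U2^{-b(U)}\le1. \tag{1}$$
The same inequality holds for the sum over the cells contained in $H$, taken over all $n$ together.
2. Each cell is the intersection of $X$ with finitely many sets of the form "$g$ is defined and its sign lies in a prescribed set", where $g$ is a term function.
3. For each cell there are term functions $v_1,\dots,v_{d+k}$ and intervals $J_i$ such that
$$U=\{z\in\mathbb R^d:\ v_i(z)\text{ is defined and lies in }J_i\text{ for all }i\}. \tag{2}$$
Here $v_1,\dots,v_d$ are the coordinates. Each later $v_i$ is a primitive applied to arguments that are constants or have the form $cv_j+c'$ with $j<i$.
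4. On a cell contained in $H$, the density is a finite product of constants and expressions $cv_j+c'$. The value is a term of fixed shape whose numerals are constants or such expressions.

*Proof.* Consider two runs that have not failed and whose marked tests have so far had the same outcomes. By induction on reduction steps:

- they have drawn the same number of samples;
- they have reached the same term, apart from the values of marked numerals;
- corresponding marked numerals are given by the same term function of the input.

Indeed, the shape of a term determines its next redex, and unmarked tests have equal outcomes in both runs.

Thus $\pi(z)$ determines the shape of the whole run, including where it stops. No word $\pi(z)$ is therefore a proper prefix of another. The word of a halting run also determines its number of samples, so the same holds for halting words over all $n$. Kraft's inequality gives (1): the events that a fair coin sequence begins with these words are disjoint.

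A point of $X$ follows a given run exactly when all its primitive calls are defined, all its scores are nonnegative, and its tests have the recorded outcomes. This proves item 2.

Let $v_{d+1},\dots,v_{d+k}$ be the results of the calls counted by $k$. Every marked numeral is an affine function of a single $v_i$. Each test or score condition therefore restricts one $v_i$ to an interval, as does each condition $0<s_j<1$. Intersecting these intervals gives (2). The same description of the numerals gives item 4. ∎

By (1), at most $2^t$ cells have $b\le t$.

## 4. Neighbourhoods of cell boundaries

For a closed axis-parallel unit cube $Q\subseteq\mathbb R^d$, write
$$V_Q(U,\varepsilon)=\operatorname{vol}\{z\in Q:\operatorname{dist}(z,\partial U)\le\varepsilon\}.$$

**Lemma 6.** For $d\ge1$, every cell satisfies $V_Q(U,\varepsilon)\le\kappa\varepsilon$ for all $\varepsilon>0$, where
$$\kappa=3000\,d^32^k,\qquad \kappa=2^{C(d+k)},\qquad \kappa=2^{C(d+k)^2}$$
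in the arithmetic, semialgebraic and Pfaffian cases respectively. The constant $C$ depends only on $\mathcal F$.

The bound does not depend on $b$. Combined with (1), this is what yields the exact threshold in Theorem 2.

We use two published estimates.

**Tube bound** (Basu–Lerario [7, Theorem 1.1]). Let $h\ne0$ be a polynomial on $\mathbb R^d$ of degree at most $\delta$, with $\delta\ge1$. In any ball of radius $\sigma$, the proportion of points within $\varepsilon$ of $\{h=0\}$ is at most
$$\frac{16d\delta\varepsilon}{\sigma}\Big(1+\frac{(4\delta+1)\varepsilon}{\sigma}\Big)^{d-1}. \tag{3}$$

**Component bound** (Khovanskii; see [8, Corollary 3.3]). A *Pfaffian chain* of length $r$ and degree $\alpha\ge1$ on $\mathbb R^q$ is a list of analytic functions $f_1,\dots,f_r$ such that each $\partial_jf_i$ is a polynomial of degree at most $\alpha$ in $x,f_1,\dots,f_i$. A *Pfaffian function* of degree $\beta\ge1$ is a polynomial of degree at most $\beta$ in $x,f_1,\dots,f_r$. The number of connected components of a common zero set of such functions is at most
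$$2^{r(r-1)/2+1}\beta(\alpha+2\beta-1)^{q-1}\big(2q(\alpha+\beta)\big)^r. \tag{4}$$

*Proof of Lemma 6, arithmetic case.* Write $v_i=p_i/q_i$ using the usual rules for fractions, without cancellation. By induction, $v_1,\dots,v_i$ are all defined at $z$ exactly when $q_1(z)\cdots q_i(z)\ne0$.

An affine operation does not increase the larger of the degrees of numerator and denominator. A counted operation at most doubles the largest degree so far. So $p_i,q_i$ have degree at most 1 for $i\le d$, and at most $2^j$ for $i=d+j$.

By (2), membership in $U$ is determined by the signs of the polynomials $q_i$ and $p_i-cq_i$, where $c$ ranges over the finite endpoints of $J_i$. Let $h$ be the product of those that are not identically zero. Then $\partial U\subseteq\{h=0\}$ and
$$\deg h\le3(d+2^{k+1})\le\delta:=9d2^k.$$

Take $\sigma=1/d$. The proportion in the tube bound is then at most $44d^2\delta\varepsilon$. If $5d^2\delta\varepsilon\le1$, this follows from (3) because its last factor is at most $e$. Otherwise it is trivial.

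Integrate this estimate over all centres in the cube of side $1+2/d$ concentric with $Q$. By Fubini's theorem,
$$V_Q(U,\varepsilon)\le(1+2/d)^d\cdot44d^2\delta\varepsilon\le3000\,d^32^k\varepsilon .$$

*The other two cases.* We use a slicing argument in the style of Vitushkin and Yomdin–Comte [9]. Related tube bounds for Pfaffian hypersurfaces appear in [10]. A *box* is a product of closed intervals, possibly degenerate or unbounded.

*Claim.* Suppose $A\subseteq\mathbb R^d$ is $\sigma$-compact and its intersection with every box has at most $K$ components. Then
$$\operatorname{vol}\big(Q\cap(A+[-\varepsilon,\varepsilon]^d)\setminus A\big)\le2dK\varepsilon. \tag{5}$$

To see this, put $A^0=A$ and $A^j=A^{j-1}+[-\varepsilon,\varepsilon]e_j$. Consider the line through a point $x$ parallel to $e_j$. The section of $A^{j-1}$ on this line is the projection to the $j$th coordinate of
$$A\cap\Big(\prod_{i<j}[x_i-\varepsilon,x_i+\varepsilon]\times\mathbb R\times\prod_{i>j}\{x_i\}\Big).$$
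It is therefore a union of at most $K$ intervals. Passing to $A^j$ adds length at most $2K\varepsilon$ on the line. Fubini's theorem and summation over $j$ give (5).

Now split $\mathbb R^d\setminus U$ according to the first index $i$ at which (2) fails. Split further according to whether $v_i$ is undefined, lies to the left of $J_i$, or lies to its right. This gives at most $3(d+k)$ pieces. Let $A$ be $U$ or one of these pieces, and let $B$ be a box.

To describe $A\cap B$, introduce variables for the relevant $v_i$ and their arguments. For each call, introduce the auxiliary variables describing the graph of the primitive, or the complement of its domain. Replace each inequality $x\ge c$ by $x-c=u^2$, and each $x>c$ by $(x-c)u^2=1$, with a fresh variable $u$. Treat upper bounds in the same way.

This exhibits $A\cap B$ as a projection of a Pfaffian zero set in $O(d+k)$ variables, with chain length $O(k)$ and degrees $O(1)$. In particular, $A$ is $\sigma$-compact. Projection does not increase the number of components, so (4) gives $K\le2^{O((d+k)^2)}$.

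Every semialgebraic set is a projection of an algebraic set. So in the semialgebraic case we can take chain length 0, which gives $K\le2^{O(d+k)}$.

Finally, suppose $\operatorname{dist}(z,\partial U)\le\varepsilon$. Then $z$ is within $2\varepsilon$ of one of these sets $A$ that does not contain it. Applying (5) to each of them gives
$$V_Q(U,\varepsilon)\le(1+3(d+k))\cdot4dK\varepsilon. \qquad∎$$

## 5. Proof of Theorem 1

**(a)** By regularity and Lemma 5(2), almost every point of a cell is interior to it. If the cell is not contained in $H$, then $w=0$ and $\mathrm{val}=\bot$ near such a point.

If the cell is contained in $H$, then its finitely many scores and output numerals are term functions defined on it. By regularity, $w$ and $\mathrm{val}$ are differentiable at almost every interior point. Near such a point, $w$ is bounded and $T$ is constant. There are countably many cells, so the first assertion follows.

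Suppose the program terminates almost surely. Then, for almost every parameter $r$, the run on independent uniform samples halts with probability one. That run does not halt if its first $n$ samples lie in the section of $D$ at $r$. Almost all sections of the Borel set $D$ are therefore null, so $D$ is null.

**(b)** In every row of the table, $\mathcal F$ is strongly regular. So, near almost every point, a given term function is either undefined throughout or defined with constant sign. By Lemma 5(2), every $\partial U$ is null.

We first show that, for every unit cube $Q$ with integer vertices and every integer $L\ge1$,
$$\sum_{U\subseteq H}V_Q\big(U,L\psi(T(U))\big)<\infty. \tag{6}$$

In the arithmetic case, Lemma 6 and (1) bound the sum by
$$3000\,d^3L\sum_U2^{k(U)}2^{-k(U)-b(U)}\le3000\,d^3L.$$

In the next two cases, let $C$ be the constant of Lemma 6. Take $\psi(t)=2^{-(C+1)t}$ and $\psi(t)=2^{-(2C+1)t^2}$ respectively. Each summand is then at most $L\,2^{2Cd^2}2^{-b(U)}$, and (1) applies again.

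In the last case, enumerate the countably many triples (program, $n$, $Q$). Each triple has finitely many cells of cost $t$. For each such cell, $V_Q(U,\varepsilon)\to0$ as $\varepsilon\to0$, because $\partial U$ is closed and null. Put $\psi(0)=1$. For $t\ge1$, choose $\psi(t)>0$ so small that each of the first $t$ triples satisfies
$$\sum_{U:\,T(U)=t}V_Q(U,t\psi(t))\le2^{-t}.$$
This gives (6).

Now apply the Borel–Cantelli lemma, as in the convergence half of Khintchine's theorem on Diophantine approximation. Almost every $z\in X\setminus H$ has both of the following properties.

- It lies in the closure of no cell $U\subseteq H$.
- For every $L$, all but finitely many cells $U\subseteq H$ satisfy $\operatorname{dist}(z,\partial U)>L\psi(T(U))$.

Fix such a point $z$, and fix $L$. Some neighbourhood of $z$ misses the finitely many exceptional cells. Let $y\in H$ lie in this neighbourhood, and let $U$ be its cell. The segment from $z$ to $y$ meets $\partial U$, so $|y-z|>L\psi(T(y))$. Since $L$ is arbitrary,
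$$\psi(T(y))=o(|y-z|)\qquad\text{as }y\to z\text{ within }H.$$

If $w/\psi(T)^\gamma$ is bounded near $z$, it follows that $w(y)=o(|y-z|^\gamma)$, because $w$ vanishes outside $H$. For $\gamma=1$, this says that $w$ is differentiable at $z$ with gradient zero. Almost all points of $H$ are covered by (a). ∎

## 6. Proof of Theorem 2

Theorem 1(b) gives $2\Rightarrow1$.

Our examples use the following operation on a marked $u\in(0,1]$. To *read a digit*, test whether $u\le\frac12$. If so, the digit is 0 and $u:=2u$. Otherwise the digit is 1 and $u:=2u-1$. This costs exactly 1, and the digit itself is an unmarked constant. Each word of $l$ digits corresponds to a half-open interval of length $2^{-l}$.

Suppose $2^t\psi(t)$ is unbounded. Put $t_0=0$ and choose integers with
$$t_j\ge t_{j-1}+j+1,\qquad 2^{t_j}\psi(t_j)\ge4^j\qquad(j\ge1).$$
Consider this program:

> Sample $u$ and read its digits. After digit number $t_j$, if the last $j+1$ digits were all 0, score $4^j2^{-t_j}$ and halt. Otherwise continue.

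This is an arithmetic program, because the sequence $(t_j)$ can be stored in the single numeral $c=\sum_j4^{-t_j}$. At each digit, set $c:=4c$. The current index is one of the $t_j$ exactly when $c\ge1$, in which case set $c:=c-1$. All this bookkeeping is unmarked.

A run that halts at stage $j$ therefore has $T=t_j$ and $w\le\psi(T)$. The halting set has measure at most $\sum_{j\ge1}2^{-j-1}=\frac12$.

Let $z$ be a non-halting point. Choose $y_j\in(0,1)$ whose digits begin with the first $t_j-j-1$ digits of $z$, followed by $j+1$ zeros. Like $z$, it survives the stages before $j$. It then halts at stage $j$. Hence
$$|y_j-z|\le2^{j+1-t_j}\to0,\qquad\frac{w(y_j)-w(z)}{|y_j-z|}\ge2^{j-1}\to\infty .$$
So $w$ is non-differentiable on a set of measure at least $\frac12$. ∎

**Theorem 1 is a strict extension.** In this program, change the score to $2^{-t_j}$. The set $D$ still has measure at least $\frac12$, and every neighbourhood of every point of $D$ contains an interval on which $w>0$. The termination-based theorems do not apply. Theorem 1 shows that $w$ is nevertheless differentiable almost everywhere.

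## 7. Proof of Theorem 3

**(a)** If the trace $s$ lies in the halting cell $U$, then $\rho=\operatorname{dist}(s,\partial U)$. A halting cell in dimension $n\ge1$ therefore contributes at most $V_{[0,1]^n}(U,\varepsilon)$ to $\mathbb P(\rho\le\varepsilon)$.

In the arithmetic case, suppose $n^32^{T(U)}\le A$. By Lemma 6, the contribution of $U$ is at most $3000A\varepsilon\,2^{-b(U)}$. Sum over these cells, using (1) across all dimensions. The remaining cells have total probability $\mathbb P(N^32^T>A)$.

In the other two cases, at most $2^t$ halting cells satisfy $n+T(U)\le t$. Apply Lemma 6 to each of them and enlarge $C$.

**(b)** Fix $n$ and consider all cells in $(0,1)^n$, whether halting or not. Put $p_U=\operatorname{vol}U$. The cells cover almost all of the cube, since $D$ is null.

If the first $n$ terms of an infinite sample sequence lie in $U$, the complete run costs at least $T(U)$. Therefore
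$$\sum_Up_U2^{aT(U)}\le\mathbb E\,2^{aT}<\infty. \tag{7}$$

On the interior of a cell, $w$ and $\mathrm{val}$ are constant or are given by rational functions without poles. So $S_n$ misses that interior. Consequently, a point of $U$ within $\varepsilon$ of $S_n$ is within $\varepsilon$ of $\partial U$. With $c=3000n^3$, Lemma 6 gives
$$\varepsilon^{-\theta}\operatorname{vol}\{z\in(0,1)^n:\operatorname{dist}(z,S_n)\le\varepsilon\}\le\sum_U\varepsilon^{-\theta}\min\{p_U,\ c2^{k(U)}\varepsilon\}.$$

Each summand tends to zero with $\varepsilon$, since $\theta<1$. Using $\min\{x,y\}\le x^{1-\theta}y^\theta$ and $a(1-\theta)=\theta$, each summand is also at most
$$c^\theta p_U^{1-\theta}2^{\theta k(U)}=c^\theta\big(p_U2^{aT(U)}\big)^{1-\theta}\big(2^{-b(U)}\big)^\theta .$$
These bounds are summable by Hölder's inequality, (7) and (1). Dominated convergence proves the volume estimate.

For $\varepsilon<\frac12$, take a maximal $2\varepsilon$-separated subset of $S_n$. The open $\varepsilon$-balls around its points are disjoint, and each has at least a $2^{-n}$ fraction of its volume in the cube. The subset therefore has $o(\varepsilon^{\theta-n})$ points. The $2\varepsilon$-balls around these points cover $S_n$, which proves the two remaining assertions.

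**(c)** Let $a\ge0$ and put $\lambda_j=2^{-a(j+2)-1}$. Sample $u$, and perform rounds $j=1,2,\dots$ as follows:

> Read $j$ digits. If now $u>\lambda_j$, halt, scoring 1 when $j$ is odd and 2 when $j$ is even. Otherwise set $u:=u/\lambda_j$ and continue.

The numbers $\lambda_j$ are computed from the numeral $2^{-a}$ by unmarked operations.

Halting in round $j$ costs $\tau_j=\sum_{i\le j}(i+1)$. The probability of reaching that round is
$$\prod_{i<j}\lambda_i=2^{-a(\tau_j-2)-(j-1)}.$$
So the program terminates almost surely, and $\mathbb E\,2^{aT}\le2^{2a+1}$. The first $j$ rounds take $O(j^2)$ reduction steps. Hence all polynomial moments of the running time are finite, even when $a=0$.

Put $\sigma_j=j(j+1)/2$. The points surviving $j$ rounds form $2^{\sigma_j}$ intervals with disjoint closures. Each has length
$$\ell_j=2^{-\sigma_j}\prod_{i\le j}\lambda_i,\qquad\text{so that}\qquad\log_2(1/\ell_j)=(1+a)\sigma_j+O(j).$$
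Let $K$ be the intersection over $j$ of the unions of these closures. Let $\nu$ be the probability measure on $K$ that gives mass $2^{-\sigma_j}$ to each closed interval of level $j$.

An interval $I$ with $\ell_{j+1}<|I|\le\ell_j$ meets at most two intervals of level $j$. For any $\beta<1/(1+a)$ and all sufficiently short $I$, it follows that
$$\nu(I)\le2^{1-\sigma_j}\le|I|^\beta.$$
The mass distribution principle [11], applied to the product of $\nu$ with Lebesgue measure, gives
$$\dim_H\big(K\times(0,1)^{n-1}\big)\ge n-1+\frac1{1+a}=n-\frac a{1+a}.$$

Every interval of level $j$ contains intervals that halt in round $j+1$ and intervals that halt in round $j+2$. So every neighbourhood of a point of $K$ contains intervals where $w=1$ and intervals where $w=2$. All points of $K\cap(0,1)$ are thus discontinuities, and they remain so after any change of $w$ on a null set.

Finally, draw $n-1$ further unused samples immediately after $u$. For $a>0$, the resulting lower bound on the dimension matches (b). For $a=0$, it equals $n$. ∎

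## 8. Proof of Theorem 4

**(a)** Both functions are differentiable almost everywhere on $H$, by Theorem 1(a). The value function is locally constant outside $\overline H$ and is discontinuous on $X\cap\partial H$. This proves the assertion about $\mathrm{val}$.

The density is not differentiable at any point of $E$. Stepanov's theorem [12, 3.1.9] states that a function $f$ on an open subset of $\mathbb R^d$ is differentiable at almost every point $z$ where
$$\limsup_{y\to z}\frac{|f(y)-f(z)|}{|y-z|}<\infty.$$
This covers $X\setminus(H\cup E)$.

**(b) Upper bound.** Let $H^l$ be the set of points of $H$ whose runs take at most $l$ reduction steps. Put
$$G_{j,l}=\{z\in X:\ \exists y\in H^l,\ |y-z|<1/j,\ w(y)>j|y-z|\},\qquad G_j=\bigcup_lG_{j,l}.$$
Symbolic execution for $l$ steps effectively produces first-order formulas over the ordered real field that define $H^l$ and $G_{j,l}$.

The volume of a bounded set defined by such a formula is computable, uniformly in the formula. Indeed, Tarski's decision procedure computes its inner and outer grid approximations. These converge to the same limit because a semialgebraic set has null boundary.

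The sets $G_j\setminus H^j$ decrease to $E$, and $X$ has finite measure. By (a), the density is a.e. differentiable exactly when
$$\forall n,i\ge1\ \ \exists j\ \ \forall l:\qquad\operatorname{vol}(G_{j,l}\setminus H^j)\le1/i .$$
A non-strict inequality between computable reals is $\Pi^0_1$, so this condition is $\Pi^0_3$.

Similarly, almost sure termination says that for every $i$ there is an $l$ such that the probability of halting within $l$ steps exceeds $1-1/i$. This is $\Pi^0_2$, as it is for discrete programs [13].

**Hardness.** Write $W_e$ for the $e$th computably enumerable set. Finiteness of $W_e$ is $\Sigma^0_2$-complete [14]. So for every $\Pi^0_3$ set $P$ there is a computable function $f$ such that
$$e\in P\iff W_{f(e,i)}\text{ is finite for every }i\ge0.$$
Given $e$, construct the following program:

> Sample $u$ and read digits up to and including the first 1. Let $i$ be the number of zeros read. Simulate an enumeration of $W_{f(e,i)}$ without repetitions. When its $j$th element appears, read $j+1$ further digits, and halt with weight 1 if they are all 0. Otherwise continue indefinitely.

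The density vanishes identically for $n\ne1$. For $n=1$ it is the indicator function of $H$. Let $I_i=(2^{-i-1},2^{-i})$.

If $W_{f(e,i)}$ is finite, then $H\cap I_i$ is a finite union of intervals. So $w$ is a.e. differentiable on $I_i$.

If $W_{f(e,i)}$ is infinite, then $H$ is dense in $I_i$, because any digit prefix of a point of $I_i$ can be extended to make a later block all zeros. Its relative measure in $I_i$ is at most $\sum_{j\ge1}2^{-j-1}=\frac12$. So $w$ is discontinuous on a set of positive measure.

Thus $w$ is a.e. differentiable exactly when $e\in P$. The last assertion follows because the arithmetical hierarchy is strict. ∎

## 9. Regular families

**Admissible families are strongly regular.** In [1], an admissible family contains the constants and projections and is closed under composition. Its members are differentiable in the interiors of their domains.

We take its boundary condition to say that both $\{g\ge0\}$ and $\{g\le0\}$ have null boundary. Only the first is written in [1, Assumption 1], but the proof there uses both. They are equivalent when negation is a primitive.

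Every term function belongs to such a family. Its domain and its three sign sets are Boolean combinations of the two sets above, so they all have null boundary. Strong regularity follows.

**Families definable in one o-minimal expansion of the real field are strongly regular.** Term functions are definable. By $C^1$ cell decomposition [15], there are finitely many open sets, with null complement, on each of which a given term function is either undefined or $C^1$ with constant sign.

Wilkie [16] proved that the real field expanded by all total Pfaffian functions is o-minimal. This covers our three explicit classes.

**An extension of the PAP family is regular.** The domain of a PAP function is partitioned into countably many pieces $\{x\in O:h_1(x)\le0,\dots,h_l(x)\le0\}$, with $O$ open and the $h_j$ analytic on $O$. On each piece, the function agrees with a function analytic on a neighbourhood of that piece [4, 5].

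Call a partial function *generically analytic* if it is defined and analytic near almost every point of its domain. Let $\mathcal F$ consist of all PAP functions and all unary generically analytic Borel functions. The latter include the Cantor function.

A nonzero analytic function on a ball has a null zero set. So analytic functions have locally constant sign almost everywhere. It therefore suffices to prove by induction that every term function is generically analytic.

Consider $f\circ g$, where $f\in\mathcal F$ and the components of $g$ are generically analytic. Up to a null set, $\operatorname{dom}g$ is a countable union of balls $B$ on which $g$ is analytic.

- Suppose $f$ is PAP. The preimage in $B$ of each piece is cut out of an open set by finitely many analytic inequalities $h_j\circ g\le0$. Almost every point of this preimage is interior to it, and $f\circ g$ is analytic near such points.
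- Suppose $f$ is unary and generically analytic. If $g$ is constant on $B$, there is nothing to prove. Otherwise $\nabla g\ne0$ almost everywhere on $B$, so preimages of null sets are null in $B$. Hence $f\circ g$ is generically analytic on $B$.

**Regularity is necessary** for total primitives that include negation. For a term function $g$, consider the recursion-free programs $g(x)$ and $\mathsf{if}(\pm g(x)\le0,1,0)$, which always halt. If their value functions are a.e. differentiable, then $g$ is a.e. differentiable and its sign is a.e. locally constant. So among such families, the regular ones are exactly those for which the main theorem of [1] holds.

The optimality statements in Theorems 2 and 3 concern arithmetic programs. I do not know whether the exponent $t^2$ in the Pfaffian case is necessary.

## References

1. C. Mak, C.-H. L. Ong, H. Paquet, D. Wagner. Densities of almost surely terminating probabilistic programs are differentiable almost everywhere. ESOP 2021. arXiv:2004.03924.
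2. H. Yang. Some semantic issues in probabilistic programming languages. FSCD 2019.
3. Y. Zhou, B. Gram-Hansen, T. Kohn, T. Rainforth, H. Yang, F. Wood. LF-PPL: a low-level first order probabilistic programming language for non-differentiable models. AISTATS 2019.
4. M. Huot, A. K. Lew, V. K. Mansinghka, S. Staton. ωPAP spaces: reasoning denotationally about higher-order, recursive probabilistic and differentiable programs. LICS 2023. arXiv:2302.10636.
5. W. Lee, H. Yu, X. Rival, H. Yang. On correctness of automatic differentiation for non-differentiable functions. NeurIPS 2020.
6. D. Mazza, M. Pagani. Automatic differentiation in PCF. POPL 2021. arXiv:2011.03335.
7. S. Basu, A. Lerario. Hausdorff approximations and volume of tubes of singular algebraic sets. arXiv:2104.05053.
8. A. Gabrielov, N. Vorobjov. Complexity of computations with Pfaffian and Noetherian functions. In *Normal Forms, Bifurcations and Finiteness Problems in Differential Equations*, Kluwer, 2004.
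9. Y. Yomdin, G. Comte. *Tame Geometry with Application in Smooth Analysis*. Springer, 2004.
10. P. Lezeau, M. Lotz. Tubular neighbourhoods of Pfaffian sets and applications to neural networks. arXiv:2607.08370.
11. K. Falconer. *Fractal Geometry*. Wiley, 1990, Chapter 4.
12. H. Federer. *Geometric Measure Theory*. Springer, 1969.
13. B. L. Kaminski, J.-P. Katoen. On the hardness of almost-sure termination. MFCS 2015.
14. R. I. Soare. *Recursively Enumerable Sets and Degrees*. Springer, 1987, Chapter IV.
15. L. van den Dries. *Tame Topology and O-minimal Structures*. Cambridge University Press, 1998, Chapter 7.
16. A. J. Wilkie. A theorem of the complement and some new o-minimal structures. *Selecta Mathematica* 5 (1999), 397–421.
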